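# A short construction of Feller semigroups with weakly form-bounded measure drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kinzebulatov's theorems on $-\Delta+\sigma\cdot\nabla$ in $L^p$ and $C_\infty$, where $\sigma$ is a weakly form-bounded vector measure. Convergence is proved only in $L^2$, by soft arguments. In $L^p$ we need only two bounds for smooth drifts. One interpolation inequality then gives both semigroups at once. The proof also removes the approximation hypothesis on $\sigma$ and enlarges the admissible ranges of exponents and form-bounds.

## 1. Introduction

### Setting

Fix $d\ge3$ and $\lambda,\delta>0$. Put
$$A=(\lambda-\Delta)^{1/2},\qquad R_\zeta=(\zeta-\Delta)^{-1},\qquad p'=\frac p{p-1},\qquad c_p=\frac{pp'}4 .$$
For $s\in\mathbb R$, let $\mathcal W^{s,p}$ be the Bessel potential space on $\mathbb R^d$ with norm $\|f\|_{s,p}=\|A^sf\|_p$, and let $H^s=\mathcal W^{s,2}$. We write $\langle f,g\rangle=\int fg$. We denote by $\mathcal S$ the Schwartz space, by $C_\infty$ the continuous functions vanishing at infinity, and by $C^{0,\gamma}$ the bounded $\gamma$-Hölder functions.

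Let $\mathcal M$ be the convex set of $\mathbb C^d$-valued Radon measures $\sigma$ that are *weakly form-bounded*:
$$\int|\varphi|^2\,d|\sigma|\le\delta\|A^{1/2}\varphi\|_2^2\qquad(\varphi\in\mathcal S).\tag{1}$$
Here $|\sigma|$ is the Euclidean variation. It is at most $\sum_i|\sigma_i|$, so $\mathcal M$ contains the class $\bar{\mathbf F}^{1/2}_\delta(\lambda)$ of [K2]. Let $\mathcal M_0$ be the set of $v\in C_c^\infty(\mathbb R^d,\mathbb C^d)$ with $v\,dx\in\mathcal M$. Weak convergence of measures is tested on $C_c$.

For $v\in\mathcal M_0$, let $\Lambda_p(v)=-\Delta+v\cdot\nabla$ in $L^p$, with domain $\mathcal W^{2,p}$. For real $v$, let $\Lambda_{C_\infty}(v)$ be the closure in $C_\infty$ of the same operator on $\mathcal S$. Classically, $e^{-t\Lambda_{C_\infty}(v)}$ is a *Feller semigroup*, that is, a positivity preserving contraction $C_0$-semigroup on $C_\infty$.

As in [K2], define in terms of convolution kernels
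$$m_d=\inf_{\kappa>0}\ \sup_{x\ne0,\ \operatorname{Re}\zeta>0}\frac{|\nabla R_\zeta(x)|}{(\kappa^{-1}\operatorname{Re}\zeta-\Delta)^{-1/2}(x)} .$$
As $x\to0$, the quotient tends to the corresponding quotient for the Newton and Riesz kernels, which is $\sqrt\pi\,\Gamma(\frac d2)/\Gamma(\frac{d-1}2)\ge\frac\pi2$. We assume throughout that $m_d\delta<1$; in particular, $\delta<1$. Set
$$\mathcal I=\{p\in(1,\infty):m_dc_p\delta<1\}=\Big(\frac2{1+\sqrt{1-m_d\delta}},\ \frac2{1-\sqrt{1-m_d\delta}}\Big).$$

### The result

**Theorem.** *Let $\sigma\in\mathcal M$ and $m_d\delta<1$. There exist $v_k\in\mathcal M_0$ converging weakly to $\sigma$, real if $\sigma$ is real. For any such sequence there are $\hat v_k\in\operatorname{conv}\{v_j:j\ge k\}$, also converging weakly to $\sigma$, for which the following holds.*

**A.** *Let $p\in\mathcal I$.*

1. *The semigroups $e^{-t\Lambda_p(\hat v_k)}$ converge strongly in $L^p$, locally uniformly in $t\ge0$, to a holomorphic $C_0$-semigroup $e^{-t\Lambda_p(\sigma)}$.*
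2. *For some $\omega=\omega(p)>0$, the resolvent $(\zeta+\Lambda_p(\sigma))^{-1}$ exists for $\operatorname{Re}\zeta>\omega$. It extends to a bounded operator $\mathcal W^{-1/r',p}\to\mathcal W^{1+1/q,p}$ whenever $1\le r<p<q$.*
3. *$D(\Lambda_p(\sigma))\subset\mathcal W^{1+1/q,p}$ for all $q>p$.*

**B.** *Let $\sigma$ be real and $m_d\delta<4(d-2)/(d-1)^2$, so that $\mathcal I$ contains exponents $p>d-1$. Take any such $p$ and any $0<\gamma<1-\frac{d-1}p$.*

1. *The semigroups $e^{-t\Lambda_{C_\infty}(\hat v_k)}$ converge strongly in $C_\infty$, locally uniformly in $t\ge0$, to a Feller semigroup $e^{-t\Lambda_{C_\infty}(\sigma)}$.*
2. *For $\mu>\omega$, the operator $(\mu+\Lambda_{C_\infty}(\sigma))^{-1}|_{\mathcal S}$ extends to a bounded operator $L^p\to C^{0,\gamma}$.*
3. *For $t>0$, the operator $e^{-t\Lambda_{C_\infty}(\sigma)}$ has an integral kernel, which is the sub-Markov transition density of a Feller process.*

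*The limit semigroups depend only on $\sigma$. For the mollifications in Lemma 1(b), one can take $\hat v_k=v_k$.*

### Previous results, and what is new

Bass and Chen [BC] constructed Brownian motion with a measure drift in the Kato class. Semenov [S] introduced weakly form-bounded vector fields and developed their $L^2$ theory. Kinzebulatov [K1] obtained the $L^p$ and $C_\infty$ theories for such vector fields, with the ranges above. Further treatments and extensions are in [KS1, KM, K3].

For measures, the best result and the only proof I know are those of [K2, Theorems 1 and 2]. They give A and B under the following additional restrictions.

- The sequence $v_k$ is assumed to exist. This is verified there for the sum of a weakly form-bounded vector field and a Kato class measure.
- The exponent $p$ lies in the smaller interval $\{p:2(p-1)\in\mathcal I\}$, and $r<\min\{2,p\}$, $q>\max\{2,p\}$.
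- In B, $m_d\delta<(2d-5)/(d-2)^2$. This threshold is $1/c_{2d-4}$, while ours is $1/c_{d-1}$. They agree for $d=3$, and ours is larger for $d\ge4$.

So the Theorem contains both theorems of [K2]. The main contribution is the proof, which is simpler in three ways.

1. The central convergence result, [K2, Proposition 5], uses the Kato–Ponce inequality, cutoffs, nested applications of Mazur's lemma, a diagonal argument and a tail estimate. We apply Mazur's lemma to finite tuples of vectors instead. This takes a few lines and needs no product estimate (Lemma 1(a)).
2. We invert the differential operator directly. No candidate resolvent has to be identified, so pseudo-resolvents and factorizations through fractional powers of $\zeta-\Delta$ are not needed.
3. In [K2], the hypotheses of Trotter's theorem are checked separately in $L^p$ and $C_\infty$, using the proofs of five propositions of [K1]. Here the two required limits are checked once, in $L^2$, and transferred by one inequality.

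Several ideas are inherited. The $L^2$ Neumann series is from [S]; see [KS1] for its formulation in a scale of Hilbert spaces. The use of convex combinations and of interpolation from $L^2$ is from [K2]. Section 3 is a condensed form of the estimates in [K1], which combine kernel domination with the Stroock–Varopoulos inequality (see [LS]). Everything needed from these sources is proved below.

### Textbook facts

Besides Mazur's lemma, Sobolev embedding and the basic theory of Feller semigroups [EK], we use three facts.

**(F1)** Let $1<p<\infty$, $\operatorname{Re}\zeta\ge\lambda$ and $j\in\{0,1,2\}$. By Mikhlin's multiplier theorem,
$$\|R_\zeta f\|_{s+j,p}\le C|\zeta|^{j/2-1}\|f\|_{s,p},\qquad \|\nabla f\|_{s,p}\le C\|f\|_{s+1,p}.$$

**(F2)** [ABHN, §3.7] Suppose $\Lambda$ is densely defined and $\|(\zeta+\Lambda)^{-1}\|\le C/|\zeta|$ for $\operatorname{Re}\zeta>\omega\ge0$. Then $-\Lambda$ generates a holomorphic $C_0$-semigroup with $\|e^{-t\Lambda}\|\le Me^{\omega t}$, where $M$ depends only on $C$.

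**(F3)** (Trotter's theorem [Ka, Ch. IX, §2].) Let $e^{-t\Lambda_k}$ be $C_0$-semigroups with $\|e^{-t\Lambda_k}\|\le Me^{\omega t}$. Suppose that, for each $f$ in a dense set,

- $(\mu+\Lambda_k)^{-1}f$ converges as $k\to\infty$, for each $\mu>\omega$;
- $\mu(\mu+\Lambda_k)^{-1}f\to f$ as $\mu\to\infty$, uniformly in $k$.

Then $e^{-t\Lambda_k}$ converges strongly, locally uniformly in $t\ge0$, to a $C_0$-semigroup $e^{-t\Lambda}$. Moreover, $(\zeta+\Lambda_k)^{-1}\to(\zeta+\Lambda)^{-1}$ strongly for $\operatorname{Re}\zeta>\omega$.

## 2. Limits in $L^2$

Let $\sigma\in\mathcal M$. By Cauchy–Schwarz and (1),
$$\Big|\int\varphi\,\nabla u\cdot d\sigma\Big|\le\delta\|\varphi\|_{1/2,2}\|u\|_{3/2,2}\qquad(u,\varphi\in\mathcal S).$$
So $u\mapsto\sigma\cdot\nabla u$ extends to an operator $B_\sigma:H^{3/2}\to H^{-1/2}$ of norm at most $\delta$.

For $\operatorname{Re}\zeta\ge\lambda$, the isomorphism $R_\zeta:H^{-1/2}\to H^{3/2}$ has norm at most $1$. Hence $\zeta-\Delta+B_\sigma:H^{3/2}\to H^{-1/2}$ has the inverse
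$$R^\sigma_\zeta=R_\zeta(1+B_\sigma R_\zeta)^{-1},\qquad\|R^\sigma_\zeta\|_{H^{-1/2}\to H^{3/2}}\le(1-\delta)^{-1}.\tag{2}$$

**Lemma 1.** *Let $\sigma\in\mathcal M$.*

(a) *If $v_k\in\mathcal M_0$ converge weakly to $\sigma$, there are $\hat v_k\in\operatorname{conv}\{v_j:j\ge k\}$ such that $B_{\hat v_k}\to B_\sigma$ strongly.*

(b) *Let $v_k=\rho_ke^{\varepsilon_k\Delta}\sigma$, where $\varepsilon_k\downarrow0$, $\rho_k\in C_c^\infty$, $0\le\rho_k\le1$, and $\rho_k=1$ on $\{|x|\le k\}$. Then $v_k\in\mathcal M_0$, $v_k\to\sigma$ weakly, and $B_{v_k}\to B_\sigma$ strongly.*

*Proof.* (a) Let $u_1,u_2,\ldots\in C_c^\infty$ be dense in $H^{3/2}$, and fix $k$. As $j\to\infty$, the tuples $(B_{v_j}u_1,\dots,B_{v_j}u_k)$ are bounded in $(H^{-1/2})^k$ and converge as distributions to $(B_\sigma u_1,\dots,B_\sigma u_k)$. So they converge weakly in that space. Mazur's lemma gives $\hat v_k\in\operatorname{conv}\{v_j:j\ge k\}$ with
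$$\|(B_{\hat v_k}-B_\sigma)u_i\|_{-1/2,2}\le1/k\qquad(i\le k).$$
Since $\|B_{\hat v_k}\|\le\delta$, strong convergence follows by density.

(b) Testing (1) on translates of a bump function shows that $|\sigma|$ is uniformly bounded on unit balls. Hence $v_k\in C_c^\infty$ and $v_k\to\sigma$ weakly. Let $\eta_k$ be the kernel of $e^{\varepsilon_k\Delta}$. The right side of (1) is translation invariant, so
$$\int|\varphi|^2|v_k|\le\int\eta_k(y)\int|\varphi(x+y)|^2\,d|\sigma|(x)\,dy\le\delta\|A^{1/2}\varphi\|_2^2 .$$
Thus $v_k\in\mathcal M_0$. Finally, let $\tau_yu=u(\cdot-y)$. For $u\in C_c^\infty$ and large $k$,
$$B_{v_k}u=\int\eta_k(y)\,\tau_yB_\sigma\tau_{-y}u\,dy.$$
The map $y\mapsto\tau_yB_\sigma\tau_{-y}u$ is bounded and continuous into $H^{-1/2}$, so the integral tends to $B_\sigma u$. Conclude by density. ∎

From now on, $\hat v_k\in\mathcal M_0$ is either sequence from Lemma 1 with $B_{\hat v_k}\to B_\sigma$ strongly. Write $R^k_\zeta=R_\zeta^{\hat v_k}$. For $f\in\mathcal S$, $\operatorname{Re}\zeta\ge\lambda$ and $\mu\ge\lambda$, we have
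$$R^k_\zeta f-R^\sigma_\zeta f=R^k_\zeta(B_\sigma-B_{\hat v_k})R^\sigma_\zeta f,\qquad \mu R^k_\mu f-f=R^k_\mu(\Delta f-B_{\hat v_k}f).$$
By Plancherel, $\|R_\mu\|_{H^{-1/2}\to L^2}\le\mu^{-3/4}$. Together with (2), this gives the two limits we need:
$$\lim_{k\to\infty}\|R^k_\zeta f-R^\sigma_\zeta f\|_2=0,\qquad \sup_k\|\mu R^k_\mu f-f\|_2\le\frac{1+\delta}{1-\delta}\,\mu^{-3/4}\|f\|_{3/2,2}.\tag{3}$$

We also note that $u=R^k_\zeta f$ belongs to $\mathcal S$. Indeed, iterating $u=R_\zeta(f-\hat v_k\cdot\nabla u)$ gives $u\in\bigcap_nH^n$. Hence $\hat v_k\cdot\nabla u\in C_c^\infty$, and so $u\in\mathcal S$. Consequently, the resolvents of $\Lambda_p(\hat v_k)$ and $\Lambda_{C_\infty}(\hat v_k)$, where they exist, agree with $R^k_\zeta$ on $\mathcal S$.

## 3. Bounds in $L^p$ for smooth drifts

Let $v\in\mathcal M_0$, and write
$$[g]_p=\Big(\int|g|^p\,|v|\,dx\Big)^{1/p}.$$
Constants $C$ are independent of $v$, $\zeta$ and the functions being estimated.

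**Lemma 2.** *Let $1<p<\infty$, $\operatorname{Re}\zeta\ge\lambda$ and $1/p<a\le1$. Then*
$$[A^{-1}(|v|g)]_p\le c_p\delta\,[g]_p\qquad(0\le g\in L^p),\tag{4}$$
$$[R_\zeta f]_p+|\zeta|^{-1/2}[\nabla R_\zeta f]_p\le C|\zeta|^{\frac1{2p}-1}\|f\|_p,\tag{5}$$
$$[w]_p\le C\|w\|_{a,p}.\tag{6}$$

*Proof.* All three follow from the inequality
$$[w]_p^p\le c_p\delta\int|Aw|\,|w|^{p-1}\qquad(w\in\mathcal W^{1,p}\text{ real}).\tag{7}$$

To prove it, put $\Phi(\xi)=|\xi|^{p/2}\operatorname{sgn}\xi$ and $\Psi(\xi)=|\xi|^{p-1}\operatorname{sgn}\xi$. Since $(\Phi')^2=c_p\Psi'$ away from $0$, Cauchy–Schwarz gives
$$(\Phi(\xi)-\Phi(\eta))^2\le c_p(\xi-\eta)(\Psi(\xi)-\Psi(\eta))\qquad(\xi,\eta\in\mathbb R).$$
By subordination to the heat semigroup, $P_t=e^{-tA}$ is convolution with an even nonnegative kernel of mass $e^{-t\sqrt\lambda}$. Thus, for $f,g$ in dual Lebesgue spaces,
$$\langle f-P_tf,g\rangle=(1-e^{-t\sqrt\lambda})\langle f,g\rangle+\frac12\iint P_t(x-y)(f(x)-f(y))(g(x)-g(y))\,dx\,dy.$$
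Apply the numerical inequality to both terms, with $\eta=0$ in the first. This yields
$$\langle(1-P_t)\Phi(w),\Phi(w)\rangle\le c_p\langle(1-P_t)w,\Psi(w)\rangle.$$
Divide by $t$ and let $t\downarrow0$. On the left use Plancherel and monotone convergence. On the right use $t^{-1}(1-P_t)w=t^{-1}\int_0^tP_sAw\,ds\to Aw$ in $L^p$. We obtain $\Phi(w)\in H^{1/2}$ and
$$\|A^{1/2}\Phi(w)\|_2^2\le c_p\langle Aw,\Psi(w)\rangle.$$
Inequality (1) for $v$ extends to $H^{1/2}$ by density. Applying it to $\Phi(w)$ proves (7).

For $w=A^{-1}(|v|g)$, (7) and Hölder's inequality give $[w]_p^p\le c_p\delta[g]_p[w]_p^{p-1}$. This is (4).

Also by (7) and Hölder's inequality, $[w]_p\le C\|w\|_{1,p}^{1/p}\|w\|_p^{1/p'}$. This extends to complex $w$ by taking real and imaginary parts. Applying it to $R_\zeta f$ and $\partial_iR_\zeta f$ and using (F1) gives (5).

Finally,
$$A^{-a}=\frac{\sin(\pi a/2)}\pi\int_0^\infty t^{-a/2}R_{\lambda+t}\,dt.$$
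So (6) follows from (5), because $\int_0^\infty t^{-a/2}(\lambda+t)^{\frac1{2p}-1}dt<\infty$. ∎

Fix $m>m_d$. The kernel of $(\tau-\Delta)^{-1/2}$ decreases in $\tau$. By the definition of $m_d$, there is therefore $\omega\ge\lambda$, depending only on $d,m,\lambda$, such that
$$|\nabla R_\zeta g|\le mA^{-1}|g|\quad\text{a.e.}\qquad(\operatorname{Re}\zeta>\omega).\tag{8}$$

**Lemma 3.** *Let $\theta:=mc_p\delta<1$ and $\operatorname{Re}\zeta>\omega$. For each $f\in L^p$, the equation $(\zeta-\Delta+v\cdot\nabla)u=f$ has a unique solution $u\in\mathcal W^{2,p}$. It satisfies*
$$\|u\|_p\le C|\zeta|^{-1}\|f\|_p,\tag{9}$$
$$\|u\|_{1+s,p}\le C\|R_\zeta f\|_{1+a,p}\qquad(0\le s<1/p<a\le1).\tag{10}$$

*Proof.* The equation reads $u=R_\zeta f+Tu$, where $Tu=-R_\zeta(v\cdot\nabla u)$. By (8) and (4), and by (F1),
$$[\nabla Tu]_p\le\theta[\nabla u]_p,\qquad\|Tu\|_{2,p}\le C\|v\|_\infty^{1/p'}[\nabla u]_p.$$
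So $u=\sum_{n\ge0}T^nR_\zeta f$ converges in $\mathcal W^{2,p}$ to a solution, and $[\nabla u]_p\le(1-\theta)^{-1}[\nabla R_\zeta f]_p$. The same two inequalities show that $u=Tu$ forces $u=0$, which gives uniqueness.

For $h\in\mathcal S$, Hölder's inequality now gives
$$|\langle u-R_\zeta f,h\rangle|=|\langle v\cdot\nabla u,R_\zeta h\rangle|\le(1-\theta)^{-1}[\nabla R_\zeta f]_p\,[R_\zeta h]_{p'}.$$
We bound the right side in two ways.

- By (5) for $p$ and $p'$, it is at most $C|\zeta|^{-1}\|f\|_p\|h\|_{p'}$.
- By (6), with $a>1/p$ and $1-s>1/p'$, and by (F1), it is at most $C\|R_\zeta f\|_{1+a,p}\|h\|_{-1-s,p'}$.

By duality, $u-R_\zeta f$ obeys the bounds (9) and (10). So does $R_\zeta f$, and hence so does $u$. ∎

## 4. Proof of the Theorem

Lemma 1 provides the sequences. Given $p\in\mathcal I$, choose $m>m_d$ with $mc_p\delta<1$, and take $\omega$ from (8). We treat A and B together, using a pair of spaces $X,Y$.

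**In case A,** let $X=L^p$ and $Y=L^{p_1}$. Here $p_1$ is chosen so that $mc_{p_1}\delta<1$ and $p$ lies strictly between $2$ and $p_1$. If $p=2$, take $p_1=2$.

**In case B,** let $X=C_\infty$ and $Y=C^{0,\gamma}$. Since $\gamma<1+\frac1p-\frac dp$, Sobolev embedding gives $\mathcal W^{1+s,p}\hookrightarrow Y$ for $s<1/p$ close to $1/p$.

In both cases there is $\beta\in(0,1)$ such that
$$\|w\|_X\le C\|w\|_2^{\beta}\,\|w\|_Y^{1-\beta}\qquad(w\in\mathcal S).\tag{11}$$
In case A this is Hölder's inequality. In case B, averaging over a ball of radius $\ell$ gives $\|w\|_\infty\le\ell^\gamma\|w\|_Y+C\ell^{-d/2}\|w\|_2$, and we optimize in $\ell$.

**Proof of A1 and B1.** The semigroups with drifts $\hat v_k$ have norm at most $Me^{\omega t}$ on $X$, uniformly in $k$. In case A this follows from (9) and (F2). In case B they are contractions.

Let $f\in\mathcal S$. Apply (10) with $a=1$, at exponent $p_1$ in case A and $p$ in case B. By (F1),
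$$\sup_{k,\ \mu>\omega}\|\mu R^k_\mu f\|_Y<\infty.$$
Hence (11) transfers both statements in (3) from $L^2$ to $X$. That is, $R^k_\mu f$ is Cauchy in $X$ for each $\mu>\omega$, and $\mu R^k_\mu f\to f$ in $X$ uniformly in $k$.

By (F3), the semigroups converge to a $C_0$-semigroup on $X$. In case A, the bound (9) passes to the limit, so the limit is holomorphic by (F2). In case B, positivity and contractivity pass to the limit.

By (3), the limit resolvent equals $R^\sigma_\zeta$ on $\mathcal S$ in both cases. By uniqueness of Laplace transforms, the limit semigroups depend only on $\sigma$ and agree with each other on $\mathcal S$.

**Proof of A2, A3 and B2.** Take $s=1/q$ and $a=1/r$ in (10). By (F1),
$$\|(\zeta+\Lambda_p(\hat v_k))^{-1}f\|_{1+1/q,p}\le C\|f\|_{-1/r',p}\qquad(f\in L^p).$$
This passes to the limit by weak compactness of balls in $\mathcal W^{1+1/q,p}$, proving A2 and A3. Taking $r=1$ and $q$ close to $p$ gives B2 by Sobolev embedding.

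**Proof of B3.** Let $t>0$. By holomorphy and A2, the operator
$$e^{-t\Lambda_p(\sigma)}=(\mu+\Lambda_p(\sigma))^{-1}\,(\mu+\Lambda_p(\sigma))e^{-t\Lambda_p(\sigma)}$$
is bounded from $L^p$ to $C^{0,\gamma}$. By duality, there is a Hölder continuous map $x\mapsto K_t(x,\cdot)\in L^{p'}$ with
$$e^{-t\Lambda_{C_\infty}(\sigma)}f(x)=\int K_t(x,y)f(y)\,dy\qquad(f\in\mathcal S).$$
Positivity and contractivity give $K_t\ge0$ and $\int K_t(x,y)\,dy\le1$. The formula therefore extends to $f\in C_\infty$. Thus $K_t(x,y)\,dy$ is the sub-Markov transition function of a Feller semigroup, and hence of a Feller process [EK, Ch. 4, §2]. ∎

## 5. A complement

The Theorem is now proved. As in the proof in [K2], B2 was obtained for large $\mu$. The maximum principle gives more. For vector fields, the conservativeness below is known [KS2].

**Proposition.** *In case B, assertion B2 holds for every $\mu>0$. Moreover, $\int K_t(x,y)\,dy=1$ for all $x$ and $t>0$, and $K_t$ maps bounded Borel functions to continuous functions.*

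*Proof.* Write $G_\mu=(\mu+\Lambda_{C_\infty}(\sigma))^{-1}$. Fix $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$ and $\varphi(0)=1$, and put $\varphi_z=\varphi(\cdot-z)$. All norms in (3), (10) and (11) are translation invariant. So there is $\nu>\omega$ such that $\|\nu R^k_\nu\varphi_z-\varphi_z\|_\infty\le\frac14$ for all $k$ and $z$.

The function $\psi=1-\nu R^k_\nu\varphi_z$ then satisfies
$$(\nu-\Delta+\hat v_k\cdot\nabla)\psi\ge0,\qquad\psi(z)\le\tfrac14,\qquad\psi\ge\tfrac34\ \text{ on }\partial B(z,1).$$
Let $g\in C_c^\infty$ be real and put $w=R^k_\nu g$. If $g=0$ on $B(z,1)$, comparison with a multiple of $\psi$ gives $|w(z)|\le\frac13\max_{\partial B(z,1)}|w|$. Iterating from $\nu\|w\|_\infty\le\|g\|_\infty$, we get
$$|\nu R^k_\nu g(x)|\le3^{\,1-\operatorname{dist}(x,\operatorname{supp}g)}\|g\|_\infty.\tag{12}$$
The same bound holds for the limit $G_\nu$.

Let $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z^d$, be a partition of unity with $0\le\chi\in C_c^\infty$. Choose $\gamma<\gamma_1<1-\frac{d-1}p$. By B2 and (12), for $|x-y|\le1$,
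$$\begin{aligned}|G_\nu(\chi_jg)(x)-G_\nu(\chi_jg)(y)|&\le C\|g\|_\infty\min\{|x-y|^{\gamma_1},3^{-|x-j|}\}\\&\le C\|g\|_\infty|x-y|^\gamma\,3^{-(1-\gamma/\gamma_1)|x-j|}.\end{aligned}$$
Summing over $j$ and using density shows that $G_\nu:C_\infty\to C^{0,\gamma}$ is bounded. For $\mu>0$, the resolvent identity gives
$$G_\mu=G_\nu+(\nu-\mu)G_\nu\big(1+(\nu-\mu)G_\mu\big)G_\nu .$$
Since $G_\mu$ is bounded on $C_\infty$, B2 for $\nu$ implies B2 for $\mu$.

Diffusions with bounded smooth drift do not explode, so $\sum_j\nu R^k_\nu\chi_j=1$. By (12) and dominated convergence, $\sum_j\nu G_\nu\chi_j=1$. In other words,
$$\int_0^\infty\nu e^{-\nu t}\int K_t(x,y)\,dy\,dt=1.$$
The inner integral is at most $1$ and nonincreasing in $t$, so it equals $1$ for all $t>0$.

Finally, the probability densities $K_t(x,\cdot)$ depend continuously on $x$ in $L^{p'}$, hence in $L^1$ by Scheffé's lemma. This proves the last assertion. ∎
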